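\documentclass[reqno]{amsart}
\usepackage{amssymb,bbm,mathtools}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}[1]{\big(\begin{smallmatrix}#1\end{smallmatrix}\big)}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\id}{\mathbbm 1}
\newcommand{\la}{\lambda}
\newcommand{\ol}{{\overline{\lambda}}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\mx}{{\rm max}}
\newcommand{\mn}{{\rm min}}

\begin{document}
\title[Explicit Green's functions]{Explicit Green's functions for first-order systems with arbitrary measure coefficients}
\author{Claude}
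\date{Autonomous unpublished manuscript}

\begin{abstract}
We express Green's function for $Ju'+qu=w(\la u+f)$ in terms of solutions of the homogeneous equation and its adjoint. Here $J$ is an invertible matrix, $q$ and $w$ are matrices of distributions of order zero, and $w$ is non-negative. We assume neither unique continuation, nor definiteness, nor symmetry. The formula holds for every realization at every point of its resolvent set. Conversely, it characterizes that set and gives two-sided bounds for the norm of the resolvent, which are sharp for symmetric systems. We deduce Weyl's law for regular problems and find the essential spectrum when the deficiency indices are maximal.
\end{abstract}
\maketitle

\section{Introduction}
We consider the system
$$Ju'+qu=wf$$
on a real interval $(a,b)$, where $J$ is a constant invertible $n\times n$-matrix, the entries of $q$ and $w$ are distributions of order zero, and $w$ is non-negative. We call the system symmetric if $J^*=-J$ and $q^*=q$. At a point mass of the coefficients a solution may have no continuation or many. Then there is no fundamental matrix $U$, and the classical expression
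$$U(x,\la)\big(M(\la)+\tfrac12\sgn(x-y)J^{-1}\big)U(y,\ol)^*$$
for Green's function loses its meaning.

For symmetric systems Ghatasheh and Weikard \cite{GW} constructed Green's function assuming unique continuation for $\la=0$. Without this assumption Campbell, Nguyen, and Weikard \cite{CNW} identified the adjoint of the minimal relation. Redolfi and Weikard \cite[Theorem 6.1]{RW} then proved that every self-adjoint restriction of the maximal relation has a Green's function. Their kernel comes from Riesz's representation theorem, for one $x$ and $\la$ at a time. They left open how to build it from solutions, and named the compactness of the resolvent of a regular problem as a result which depends on such a construction. Their later paper \cite{RW2} provides a Weyl function and a Fourier transform under additional conditions on the coefficients.

We solve this problem in general, and also remove the symmetry of the system and the self-adjointness of the boundary conditions. The fundamental matrix is replaced by a possibly infinite family of solutions $u_\al$, each living on its own interval, together with dual solutions $v_\al$ of the adjoint equation. Our main result, Theorems \ref{T:main} and \ref{T:kernel}, is that the kernel of the resolvent is, for $x\ne y$,
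$$\frac12\sum_\al\big(\eps_\al+\sgn(x-y)\big)u_\al(x)v_\al(y)^*+U(x)MV(y)^*.$$
The sum is locally finite and does not depend on the boundary conditions. The numbers $\eps_\al\in\{-1,0,1\}$ are read off from the ends of the intervals. The columns of $U$ and $V$ are among the $u_\al$ and $v_\al$, and the matrix $M$ has at most $n^2$ entries. As in Weyl's theory, $M$ is found by requiring certain solutions to satisfy the boundary conditions. No value of $\la$ in the resolvent set is exceptional. The family comes from the decomposition theorem for zigzag diagrams of vector spaces, due to Gabriel \cite{Ga} for finite diagrams and to Botnan \cite{Bo} for infinite ones.

Theorem \ref{T:converse} is a converse: it decides from these solutions whether $\la$ is in the resolvent set. Its condition is of the type found by Kac and Krein \cite{KK} for strings and by Muckenhoupt \cite{Mu} for Hardy's inequality; for $2\times2$ canonical systems see Romanov and Woracek \cite{RoW}. For regular endpoints we show that the resolvent is compact and find the asymptotics of its singular values. Maximal deficiency indices, in contrast with the classical situation, do not imply compactness. In that case the essential spectrum consists of the limits of those $\la$ for which unique continuation fails, and it can be any closed subset of $\bb R$. Weyl's alternative for such coefficients was studied by Bhardwaj and Weikard \cite{BW}.

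Section \ref{S:pre} collects basic facts. In Section \ref{S:solve} we construct the solutions and prove a variation of constants formula. Section \ref{S:L0} deals with solutions of norm zero, and Section \ref{S:G} contains the main result. The converse follows in Section \ref{S:res}, the applications in Section \ref{S:app}, and examples in Section \ref{S:ex}.

Our notation is mostly that of \cite{RW}. Distributions of order zero are also called measures, and $\Delta_q(x)$ is the mass of $q$ at $x$. One-sided limits are denoted by $u^\pm$, and $u$ is balanced if it equals $u^\#=(u^++u^-)/2$. We write $\mc X$ for the space of balanced $\bb C^n$-valued functions of locally bounded variation on $(a,b)$. The suprema and variations over compact intervals make it a Fr\'echet space. The functions with $\|f\|^2=\int f^*wf<\infty$ form $\mc L^2(w)$, those of compact support form $\mc L^2_c(w)$, and $L^2(w)$ is the associated Hilbert space. For a kernel $G$ and a measure $\mu$ we put $(G\mu)(x)=\int G(x,\cdot)\mu$. The trace norm is denoted by $\|\cdot\|_1$.

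\section{Preliminaries}\label{S:pre}
The following is our only standing assumption.
\begin{hyp}
$J$ is a constant invertible $n\times n$-matrix, $q$ and $w$ are $n\times n$-matrices of distributions of order zero on $(a,b)$, and $w$ is non-negative.
\end{hyp}

For $\la\in\bb C$ and $u,v\in\mc X$ put
$$L_\la u=Ju'+(q-\la w)u,\qquad L_\la^\dagger v=-J^*v'+(q^*-\ol w)v.$$
In the symmetric case $L_\la^\dagger=L_\ol$. The product rule for balanced functions \cite[(2.1)]{GW} gives
\begin{equation}\label{lag}
(v^*Ju)'=v^*L_\la u-(L_\la^\dagger v)^*u.
\end{equation}

Let $B_\pm(x,\la)=J\pm\frac12\Delta$, where $\Delta=\Delta_q(x)-\la\Delta_w(x)$. The measures $L_\la u$ and $L^\dagger_\la v$ have no mass at $x$ precisely when $(u^-(x),u^+(x))$ and $(v^-(x),v^+(x))$, respectively, belong to
\begin{align*}
C_x&=\{(c^-,c^+): J(c^+-c^-)=-\Delta(c^++c^-)/2\},\\
C_x^\dagger&=\{(d^-,d^+): J^*(d^+-d^-)=\Delta^*(d^++d^-)/2\}.
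\end{align*}
Averaging the two components maps each of these spaces isomorphically onto $\bb C^n$. The non-degenerate form
\begin{equation}\label{form}
d^{+*}Jc^+-d^{-*}Jc^-
\end{equation}
vanishes on $C_x^\dagger\times C_x$. Hence, by dimension, the two spaces are each other's annihilators.

Let $\Lambda_x$ be the set of $\la$ with $\det B_+(x,\la)\det B_-(x,\la)=0$, and let $\Xi_\la=\{x:\la\in\Lambda_x\}$. Since the masses of $q-\la w$ are locally summable, $\Xi_\la$ does not accumulate in $(a,b)$. We call the components of $(a,b)\setminus\Xi_\la$ \emph{cells}. On a cell the existence and uniqueness theorem \cite[Theorem 2.2 and Remark 2.4]{GW} applies. It says that a solution of $L_\la u=0$ is uniquely determined by its value at one point, which may be chosen freely. Moreover, if the coefficients are finite measures near an endpoint of the cell, solutions are of bounded variation there, and the limit at that endpoint may be prescribed instead. The same holds for $L_\la^\dagger v=0$, which has the same cells. By \eqref{lag} the constant $(v^*Ju)^\pm$ is a non-degenerate pairing between the two solution spaces of a cell.

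Let $\mc T_\mx$ be the space of pairs $(u,f)\in\mc L^2(w)\times\mc L^2(w)$ with $u\in\mc X$ and $L_0u=wf$. Let $\mc T_\mn$ be the subspace where $u$ has compact support. Their images in $L^2(w)\times L^2(w)$ are $T_\mx$ and $T_\mn$. A \emph{realization} is a closed linear relation $T$ with $T_\mn\subset T\subset T_\mx$. In the symmetric case $T_\mn^*=T_\mx$ by \cite{CNW}, so all self-adjoint restrictions of $T_\mx$ are realizations. The resolvent set $\varrho(T)$ consists of those $\la$ for which $R_\la=(T-\la)^{-1}$ is a bounded operator defined on all of $L^2(w)$.

Let $\mc T$ be the preimage of $T$ in $\mc T_\mx$. We say that a function \emph{satisfies the boundary conditions} of $T$ if, outside some compact subset of $(a,b)$, it agrees with the first component of an element of $\mc T$. If $u\in\mc X$ does so, then $u\in\mc L^2(w)$. Since $\mc T_\mn\subset\mc T$, we have
\begin{equation}\label{bc}
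\mc T=\{(u,f)\in\mc T_\mx: u\text{ satisfies the boundary conditions of }T\}.
\end{equation}

\section{Solving the differential equation}\label{S:solve}
In this section $\la$ is any fixed complex number. Consider a family of triples $(I_\al,u_\al,v_\al)$, where $I_\al$ is a non-empty open interval with endpoints in $\Xi_\la\cup\{a,b\}$, and $u_\al,v_\al\in\mc X$ vanish outside its closure. We call the family a \emph{fundamental system} for $L_\la$ if the following hold.
\begin{enumerate}
\item[(F1)] Every cell is contained in $I_\al$ for exactly $n$ indices $\al$.
\item[(F2)] $(v_\beta^*Ju_\al)^\pm=\delta_{\al\beta}\chi_{I_\al}^\pm$.
\item[(F3)] $L_\la u_\al$ and $L_\la^\dagger v_\al$ vanish on $I_\al$. At each endpoint of $I_\al$ other than $a$ and $b$, exactly one of them has no mass.
\end{enumerate}
An endpoint as in (F3) is called a \emph{$u$-end} if $L_\la u_\al$ has no mass there, and a \emph{$v$-end} otherwise. Thus $u_\al$, continued by zero, remains a solution across a $u$-end, and $v_\al$ does so across a $v$-end.

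By (F1) the family is locally finite, and (F2) implies
\begin{equation}\label{complete}
\sum_\al u_\al^\pm v_\al^{\pm*}=J^{-1}.
\end{equation}
The triples $(I_\al,v_\al,-u_\al)$ form a fundamental system for $L_\la^\dagger$, which we call the adjoint system.

We use the following theorem of Gabriel \cite{Ga} and Botnan \cite{Bo}.
\begin{thm}\label{T:zigzag}
Let $\cdots\to E_{-1}\leftarrow E_0\to E_1\leftarrow E_2\to\cdots$ be a diagram of finite-dimensional vector spaces and linear maps. Then there are non-empty sets $P_\al$ of consecutive integers, and vectors $e_{\al,k}\in E_k$ which are zero for $k\notin P_\al$, with the following properties. For each $k$ the vectors $e_{\al,k}$ with $k\in P_\al$ form a basis of $E_k$. Each map $E_k\to E_{k\pm1}$ of the diagram sends $e_{\al,k}$ to $e_{\al,k\pm1}$ whenever $k\in P_\al$.
\end{thm}
For a finite diagram such bases can be computed by row and column operations, see \cite{JNT}.

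\begin{thm}\label{T:fs}
There is a fundamental system for $L_\la$.
\end{thm}
\begin{proof}
Label the cells and the points of $\Xi_\la$, in their natural order, by consecutive integers, the points receiving the even ones. Attach to a cell its space of solutions of $L_\la u=0$, and to $x\in\Xi_\la$ the space $C_x$. Map $(c^-,c^+)\in C_x$ to the solution on the left cell with limit $c^-$ at $x$, and to the solution on the right cell with limit $c^+$. Attach the zero space to unused integers and apply Theorem \ref{T:zigzag}.

The kernels of the two maps defined on $C_x$ intersect trivially, so every $P_\al$ contains a cell. Let $I_\al$ be the smallest interval containing the cells in $P_\al$. Let $u_\al$ be the balanced function which equals $e_{\al,k}$ on the cell labeled $k$. On each cell take the basis of solutions of $L_\la^\dagger v=0$ dual to the non-vanishing $u_\al$. This defines balanced functions $v_\al$, which we set to zero on the cells outside $I_\al$. Now (F1) and (F2) hold.

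Let $x\in\Xi_\la$. The pairs $(u_\al^-(x),u_\al^+(x))$ for which $P_\al$ contains $x$ form a basis of $C_x$. They include those with $x\in I_\al$. By (F2) the form \eqref{form}, evaluated on the limits of $v_\beta$ and $u_\al$, is non-zero exactly when $\al=\beta$ and $x$ is an endpoint of $I_\al$. Therefore $(v_\beta^-(x),v_\beta^+(x))$ annihilates $C_x$, and so lies in $C_x^\dagger$, unless $x$ is an endpoint of $I_\beta$ contained in $P_\beta$. In the latter case $(u_\beta^-(x),u_\beta^+(x))\in C_x$. At an endpoint these two inclusions cannot both hold, since the form does not vanish. This proves (F3).
\end{proof}

Fix a fundamental system. Variation of constants now takes the following form.
\begin{thm}\label{T:voc}
Let $\mu$ be a $\bb C^n$-valued measure. A function $u\in\mc X$ solves $L_\la u=\mu$ if and only if
$$u=\sum_\al(u_\al\phi_\al)^\#,$$
where each $\phi_\al$ is an antiderivative of $v_\al^*\mu$ on $(a,b)$ which vanishes beyond every $v$-end of $I_\al$.
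\end{thm}
\begin{proof}
Let $\tilde I_\al$ be $I_\al$ together with its $v$-ends. We claim that, for every $x$, the vectors $v_\al(x)$ with $x\in\tilde I_\al$ form a basis of $\bb C^n$. If $m$ of the intervals contain $x$, then $2(n-m)$ of them end at $x$. The pairs $(u_\al^-(x),u_\al^+(x))$ for which $x$ is an interior point or a $u$-end are linearly independent in $C_x$. The pairs $(v_\al^-(x),v_\al^+(x))$ with $x\in\tilde I_\al$ are linearly independent in $C_x^\dagger$. These are $2m+2(n-m)=2n$ pairs in all, so both sets are bases. Averaging proves the claim.

Consequently, $L_\la u=\mu$ if and only if $v_\al^*L_\la u=v_\al^*\mu$ on $\tilde I_\al$ for all $\al$. By \eqref{lag} this means $c_\al'=v_\al^*\mu$ on $\tilde I_\al$, where $c_\al=v_\al^*Ju$. Since $c_\al$ vanishes outside the closure of $I_\al$, this holds if and only if $c_\al^\pm=(\chi_{I_\al}\phi_\al)^\pm$ with $\phi_\al$ as described. By (F2) and \eqref{complete} these equations together are equivalent to $u^\pm=\sum_\al u_\al^\pm\phi_\al^\pm$.
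\end{proof}

Among the indices for which $I_\al$ reaches $a$ or $b$, let $\mc A$ be the set of those without a $v$-end and $\mc A^\dagger$ the set of those without a $u$-end. Denote their cardinalities by $p$ and $p^\dagger$. Define two matrices by their columns,
$$U=(u_\al)_{\al\in\mc A},\qquad V=(v_\beta)_{\beta\in\mc A^\dagger}.$$
Then $L_\la U=0$ and $L_\la^\dagger V=0$ on $(a,b)$. By Theorem \ref{T:voc} every solution of $L_\la u=0$ has the form
\begin{equation}\label{hom}
u=Uk+h,
\end{equation}
where $k\in\bb C^p$ and $h$ is a locally finite sum of compactly supported solutions, namely of multiples of the $u_\al$ with two $u$-ends.

\begin{lem}\label{L:count}
We have $p+p^\dagger\le2n$. If equality holds, the fundamental system is finite. In the symmetric case $p\le n$ and $p^\dagger\le n$.
\end{lem}
\begin{proof}
An interval reaching both $a$ and $b$ is counted in both $p$ and $p^\dagger$. An interval reaching only one of them is counted once. Thus $p+p^\dagger$ is the number of intervals reaching $a$ plus the number reaching $b$. By (F1) each of these numbers is at most $n$. If both equal $n$, all other intervals lie in one compact set, so there are finitely many.

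In the symmetric case choose $s<t$, not atoms of $q$ or $w$, such that each $I_\al$ with $\al\in\mc A$ contains $s$ or $t$. Then $k\mapsto(U(s)k,U(t)k)$ is injective. For $u=Uk$ equation \eqref{lag} gives
$$i(u^*Ju)(s)-i(u^*Ju)(t)=2\Im\la\int_{(s,t)}u^*wu.$$
The left side is a Hermitian form of signature $(n,n)$ on $\bb C^{2n}$, and it is semidefinite on the range of our map. Hence $p\le n$. The adjoint system gives $p^\dagger\le n$.
\end{proof}

Call left $v$-ends and right $u$-ends \emph{forward}, and call left $u$-ends and right $v$-ends \emph{backward}. Put $\eps_\al=1$ if $I_\al$ has a forward end but no backward end, $\eps_\al=-1$ if it has a backward end but no forward end, and $\eps_\al=0$ otherwise. For a $p\times p^\dagger$-matrix $M$ define
\begin{equation}\label{G}
\begin{split}
G_M(x,y)={}&\frac12\sum_\al\big(\eps_\al+\sgn(x-y)\big)u_\al(x)v_\al(y)^*+U(x)MV(y)^*\\
&+\frac14\chi_{\{y\}}(x)\sum_\al\big(u_\al^+(x)-u_\al^-(x)\big)v_\al(x)^*,
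\end{split}
\end{equation}
where $\sgn0=0$. This is a locally bounded Borel function. Its last term makes it balanced in $x$.

Passing to the adjoint system changes the sign of each $\eps_\al$. Also, \eqref{complete} gives $\sum(u_\al^+-u_\al^-)v_\al^*=-\sum u_\al(v_\al^+-v_\al^-)^*$. Hence $G_M(y,x)^*$ is the kernel \eqref{G} formed with the adjoint system and the matrix $-M^*$.

Finally, fix $x_0\in(a,b)$ and let $Z$ be the matrix with the columns
$$\tfrac12\big(\eps_\beta+\sgn(\cdot-x_0)\big)u_\beta,\qquad\beta\in\mc A^\dagger.$$

\begin{lem}\label{L:G}
Suppose that $\mu$ has compact support and that $\int v^*\mu=0$ for all compactly supported solutions of $L_\la^\dagger v=0$. Then $L_\la G_M\mu=\mu$ and, outside a compact set,
$$G_M\mu=(Z+UM)\int V^*\mu.$$
\end{lem}
\begin{proof}
We may assume $M=0$. Put $\phi_\al(x)=\frac12\int(\eps_\al+\sgn(x-\cdot))v_\al^*\mu$. This is a balanced antiderivative of $v_\al^*\mu$, and it is zero for all but finitely many $\al$. Since
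$$(u_\al\phi_\al)^\#=u_\al\phi_\al+\tfrac14(u_\al^+-u_\al^-)(\phi_\al^+-\phi_\al^-),$$
we have $G_0\mu=\sum(u_\al\phi_\al)^\#$. To the left of the support of $v_\al^*\mu$ the function $\phi_\al$ equals $\frac12(\eps_\al-1)\int v_\al^*\mu$. To the right it equals $\frac12(\eps_\al+1)\int v_\al^*\mu$.

If $I_\al$ has two $v$-ends, the integral is zero by assumption. If only the left end is a $v$-end, then $\eps_\al=1$, and if only the right one is, then $\eps_\al=-1$. So Theorem \ref{T:voc} yields the first claim.

For the second claim, intervals reaching neither $a$ nor $b$ do not matter. If $\al\in\mc A\setminus\mc A^\dagger$, then $\eps_\al=1$ when $I_\al$ reaches $a$ and $\eps_\al=-1$ when it reaches $b$. In both cases $u_\al\phi_\al$ has compact support. The remaining terms give $Z\int V^*\mu$.
\end{proof}

\section{Solutions of norm zero}\label{S:L0}
Let $\mc L_0$ be the space of $h\in\mc X$ with $L_0h=0$ and $wh=0$, and define $\mc L_0^\dagger$ likewise with $L_0^\dagger$. Replacing $L_0$ and $L_0^\dagger$ by $L_\la$ and $L_\la^\dagger$ does not change these spaces. The resolvent determines a function only up to an element of $\mc L_0$. We therefore select representatives, following the idea of \cite[Section 5]{RW}, but using values in place of one-sided limits.

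Pick a point $\xi$ in each cell for $\la=0$, and arrange the components of all the maps $u\mapsto u(\xi)$ in a sequence. Delete each functional whose restriction to $\mc L_0$ is a linear combination of the earlier ones, and call the remaining ones $\ell_1,\ell_2,\dots$. They are linearly independent on $\mc L_0$. On a given compact set an element $h$ of $\mc L_0$ is determined by finitely many of the numbers $\ell_j(h)$.

For fixed $j$ and every $m$ choose $h\in\mc L_0$ with $\ell_i(h)=\delta_{ij}$ for $i\le m$. On any compact set these functions are eventually independent of $m$. We obtain $h_j\in\mc L_0$ with $\ell_i(h_j)=\delta_{ij}$ for all $i$. On a compact set only finitely many $h_j$ are non-zero. Hence
\begin{equation}\label{N}
Nu=u-\sum_jh_j\ell_j(u)
\end{equation}
is a continuous projection in $\mc X$ with kernel $\mc L_0$.

In the same way we get a projection $N^\dagger v=v-\sum_jh_j^\dagger e_j^*v(\xi_j)$ with kernel $\mc L_0^\dagger$, where the $e_j$ are coordinate vectors. In the symmetric case we take $N^\dagger=N$. The finitely supported matrix-valued measure
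$$\mu_y=\delta_y\id-\sum_j\delta_{\xi_j}e_jh_j^\dagger(y)^*$$
satisfies $\int v^*\mu_y=(N^\dagger v)(y)^*$. In particular, it annihilates $\mc L_0^\dagger$.

\section{Green's function}\label{S:G}
Let $T$ be a realization and fix a fundamental system for $L_\la$. Put
$$D=\Big\{\int V^*wf: f\in\mc L^2_c(w)\Big\}=\{k\in\bb C^{p^\dagger}:wVk=0\}^\perp.$$
We call $M$ a \emph{Weyl matrix} for $T$ at $\la$ if $(Z+UM)d$ satisfies the boundary conditions of $T$ for every $d\in D$. Near $a$ and $b$ these functions solve $L_\la u=0$; they take the place of the Weyl solutions.

\begin{lem}\label{L:weyl}
Suppose all compactly supported solutions of $L_\la^\dagger v=0$ have norm zero. Then $M$ is a Weyl matrix if and only if $(G_Mwf,\la G_Mwf+f)\in\mc T$ for all $f\in\mc L^2_c(w)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{L:G} to $\mu=wf$ and use \eqref{bc}.
\end{proof}

\begin{thm}\label{T:main}
Let $T$ be any realization and $\la\in\varrho(T)$. Then all compactly supported solutions of $L_\la u=0$ and of $L_\la^\dagger v=0$ have norm zero, and a Weyl matrix exists. For every Weyl matrix $M$ and every $f\in\mc L^2_c(w)$ the function
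$$u(x)=\int G_M(x,\cdot)wf,$$
with $G_M$ given by \eqref{G}, solves $L_\la u=wf$ and represents $R_\la f$.
\end{thm}
\begin{proof}
A compactly supported solution of $L_\la u=0$ represents an element of $\ker(T-\la)$, so it has norm zero. Let $v$ be a compactly supported solution of $L_\la^\dagger v=0$. Since $T-\la$ is onto, $L_\la u=wv$ has a solution, and \eqref{lag} gives $\|v\|^2=\int v^*L_\la u=0$.

Choose $f_1,\dots,f_m\in\mc L^2_c(w)$ such that the vectors $d_j=\int V^*wf_j$ form a basis of $D$. Choose $y_j$ with $(y_j,\la y_j+f_j)\in\mc T$. By Lemma \ref{L:G} the function $y_j-G_0wf_j$ solves the homogeneous equation. By \eqref{hom} and the first part of the proof it equals $Uk_j$ plus an element of $\mc L_0$. Subtracting that element from $y_j$, we may assume $y_j=G_0wf_j+Uk_j$.

Take any $M$ with $Md_j=k_j$ for all $j$. Then $y_j=G_Mwf_j$, which agrees with $(Z+UM)d_j$ outside a compact set. Hence $M$ is a Weyl matrix. The last claim follows from Lemma \ref{L:weyl}.
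\end{proof}

For instance, suppose $a$ and $b$ are regular, i.e., $q$ and $w$ are finite measures, and $T$ is defined by $\mc Cu=C_au^+(a)+C_bu^-(b)=0$. If $\mc CU$ is invertible, then $M=-(\mc CU)^{-1}\mc CZ$ is a Weyl matrix.

Next we remove the dependence on our choices and the restriction on the support of $f$. For $\la\in\varrho(T)$ and $f\in\mc L^2(w)$ the function $u$ with $(u,\la u+f)\in\mc T$ is unique modulo $\mc L_0$. We put $\mc R_\la f=Nu$. With a Weyl matrix $M$ we define \emph{Green's function} by
\begin{equation}\label{calG}
\mc G(\cdot,y,\la)=NG_M\mu_y.
\end{equation}
Thus $\mc G$ arises from $G_M$ by applying $N$ to the columns as functions of $x$, and $N^\dagger$ to the adjoints of the rows as functions of $y$. These operations commute, since they involve only point evaluations. If $\mc L_0$ and $\mc L_0^\dagger$ are trivial, then $\mc G=G_M$ and $\mu_y=\delta_y\id$.

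\begin{thm}\label{T:kernel}
Let $T$ be any realization. The following hold for all $x,y\in(a,b)$ and $\la,z\in\varrho(T)$.
\begin{enumerate}
\item The columns of $\mc G(x,\cdot,\la)^*$ are in $\mc L^2(w)$, and
$$(\mc R_\la f)(x)=\int\mc G(x,\cdot,\la)wf\qquad\text{for all }f\in\mc L^2(w).$$
\item $Y=\mc G(\cdot,y,\la)$ is the only solution of $L_\la Y=\mu_y$, $NY=Y$ whose columns satisfy the boundary conditions of $T$. In particular, $\mc G$ depends neither on the fundamental system nor on the Weyl matrix.
\item $\mc G(x,y,\cdot)$ is analytic in $\varrho(T)$, and
$$\mc G(x,y,z)-\mc G(x,y,\la)=(z-\la)\int\mc G(x,\cdot,z)w\,\mc G(\cdot,y,\la).$$
\item If the system is symmetric and $T=T^*$, then $\mc G(y,x,\la)^*=\mc G(x,y,\ol)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) If $f\in\mc L^2_c(w)$, the integral equals $(NG_Mwf)(x)$, since $wh_j^\dagger=0$. By Theorem \ref{T:main} this is $(\mc R_\la f)(x)$. As in \cite{RW} we now use the closed graph theorem. Suppose $f_j\to f$ in $L^2(w)$ and $\mc R_\la f_j\to u$ in $\mc X$. Then $L_\la u=wf$, $Nu=u$, and $u$ represents $R_\la f$, so $u=\mc R_\la f$. Hence $\mc R_\la:L^2(w)\to\mc X$ is continuous. Taking for $f$ the restrictions to compact sets of the columns of $\mc G(x,\cdot,\la)^*$ shows that these columns are in $\mc L^2(w)$. The formula then extends by density.

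(2) Since $\mu_y$ annihilates $\mc L_0^\dagger$, Lemma \ref{L:G} applies to its columns. If $wVk=0$, then $Vk\in\mc L_0^\dagger$. Therefore the columns of $\int V^*\mu_y$ lie in $D$, and $Y$ has the stated properties. By \eqref{bc} a column of the difference of two such solutions represents an element of $\ker(T-\la)$. It thus lies in $\mc L_0$ and is fixed by $N$, so it is zero.

(3) With $Y$ as in (2), the function $Y+(z-\la)\mc R_zY$ has the properties which characterize $\mc G(\cdot,y,z)$. This and (1) give the identity. Analyticity follows from $\mc R_z=\mc R_\la(\id+(z-\la)R_z)$.

(4) We know that $G'(x,y)=G_M(y,x)^*$ is a kernel of the form \eqref{G} for $L_\ol$, with matrix $-M^*$. For $f,g\in\mc L^2_c(w)$ Fubini's theorem gives
$$\int f^*w\,(G'wg)=\langle R_\la f,g\rangle=\langle f,R_\ol g\rangle.$$
So $G'wg$ represents $R_\ol g$, and it solves $L_\ol u=wg$ by Lemma \ref{L:G}. By Lemma \ref{L:weyl}, $-M^*$ is a Weyl matrix at $\ol$. Now use $N^\dagger=N$ and (2).
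\end{proof}

The representative selected in \cite[Lemma 5.1]{RW} is also given by a projection of the form \eqref{N}, whose functionals are finite combinations of one-sided limits. By dominated convergence these functionals commute with the integral defining $G_Mwf$. So the proof of (1) applies to that projection, and applying it to $G_M(\cdot,y)$ produces the kernel of \cite[Theorem 6.1]{RW}.

\section{The resolvent set}\label{S:res}
Write $w=W\rho$ with $\rho=\tr w$. We regard $L^2(w)$ as a subspace of $L^2(\rho)^n$ by means of $f\mapsto W^{1/2}f$, and extend operators by zero on its orthogonal complement. Then $f\mapsto G_Mwf$ has the locally bounded kernel
$$\hat G(x,y)=W(x)^{1/2}G_M(x,y)W(y)^{1/2}.$$
Let $\gamma_+(t)$ and $\gamma_-(t)$ be the trace norms of the operators obtained by restricting $\hat G$ to $x>t>y$ and to $x<t<y$, respectively. An unbounded operator is given the value $\infty$. Put
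$$\gamma_0(t)=\|\Delta_w(t)^{1/2}G_M(t,t)\Delta_w(t)^{1/2}\|,$$
and denote the suprema of $\gamma_0,\gamma_\pm$ over $(a,b)$ by $\Gamma_0,\Gamma_\pm$.

These quantities are computed from the solutions. For $x>t>y$ only the indices with $t\in I_\al$ contribute to the first sum in \eqref{G}, and $M$ has rank at most $n$ by Lemma \ref{L:count}. Thus $G_M(x,y)=\Phi(x)\Psi(y)^*$ there, where $\Phi$ and $\Psi$ have at most $2n$ columns, which are combinations of the $u_\al$ and the $v_\al$, respectively. Discarding functions of norm zero, we may take the columns of each factor linearly independent modulo such functions. Then $\gamma_+(t)$ is the sum of the square roots of the eigenvalues of
$$\int_{(t,b)}\Phi^*w\Phi\ \int_{(a,t)}\Psi^*w\Psi,$$
and it is infinite if one of the integrals diverges. The same applies to $\gamma_-(t)$.

The next lemma is an operator form of Muckenhoupt's bound \cite{Mu}. For convolution operators it corresponds to the bound by twice the sum of the Hankel singular values, see Glover \cite{Gl}. Hardy's inequality with matrix weights is treated in \cite{H}. We give a direct proof of the version we need.

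\begin{lem}\label{L:corner}
Let $K=(K_{ij})$ be a strictly lower triangular operator matrix on a finite orthogonal sum of Hilbert spaces, and let $H_k=(K_{ij})_{i>k\ge j}$. Then $\|K\|\le2\max_k\|H_k\|_1$.
\end{lem}
\begin{proof}
Let $f=(f_j)$ and $g=(g_i)$ be unit vectors; vanishing components are omitted below. Divide $(0,1)$ into consecutive intervals $F_j$ of lengths $\|f_j\|^2$, and also into consecutive intervals $E_i$ of lengths $\|g_i\|^2$. Put
$$c_{ij}=\frac{\langle g_i,K_{ij}f_j\rangle}{\|g_i\|\|f_j\|},\qquad Y_{ij}(s)=\frac{|E_i\cap(s-F_j)|}{\|g_i\|\|f_j\|}.$$
The matrix $Y(s)$ consists of the scalar products between two orthonormal systems in $L^2(\bb R)$, so its norm is at most $1$. Since $\int_0^2Y_{ij}(s)\,ds=\|g_i\|\|f_j\|$, we have
$$\langle g,Kf\rangle=\int_0^2\sum_{i>j}c_{ij}Y_{ij}(s)\,ds.$$

Fix $s$ and consider the pairs $(i,j)$ with $i>j$ and $Y_{ij}(s)\ne0$. For two such pairs, $i<i'$ implies $j\ge j'$. If there are any, choose one, $(i_0,k)$, whose second index is largest. Then all of them satisfy $i>k\ge j$, because $i\le k<i_0$ would give $j\ge k\ge i$. Hence the integrand equals $\sum_{i>k\ge j}c_{ij}Y_{ij}(s)$. As $(c_{ij})_{i>k\ge j}$ is a compression of $H_k$, its modulus is at most $\|H_k\|_1$.
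\end{proof}

\begin{thm}\label{T:converse}
Let $T$ be any realization and $\la\in\bb C$. Then $\la\in\varrho(T)$ if and only if the following conditions hold.
\begin{enumerate}
\item $\la$ is not an eigenvalue of $T$, and all compactly supported solutions of $L_\la^\dagger v=0$ have norm zero.
\item There is a Weyl matrix for which $\Gamma_0$, $\Gamma_+$, and $\Gamma_-$ are finite.
\end{enumerate}
In this case, for every Weyl matrix,
\begin{equation}\label{bounds}
\max\{\Gamma_0,\Gamma_+/\kappa,\Gamma_-/\kappa\}\le\|R_\la\|\le\Gamma_0+2\Gamma_++2\Gamma_-,
\end{equation}
where $\kappa=n$ in the symmetric case and $\kappa=2n$ in general.
\end{thm}
For self-adjoint $T$ the middle term is $1/\operatorname{dist}(\la,\sigma(T))$. Section \ref{S:ex} shows that in the symmetric case none of the constants can be improved.

\begin{proof}
Let $X\subset(a,b)$ be an open interval and let $f,g\in\mc L^2_c(w)$ be supported in $X$. We first show
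\begin{equation}\label{local}
\Big|\int g^*w\,(G_Mwf)\Big|\le\big(\sup_X\gamma_0+2\sup_X\gamma_++2\sup_X\gamma_-\big)\|f\|\|g\|.
\end{equation}
Take a compact interval in $X$ containing both supports, and partition it into intervals of length at most $\eta$. We may assume that no division point or endpoint is an atom of $\rho$. Lemma \ref{L:corner} bounds the strictly lower and upper triangular parts of the resulting operator matrix by $2\sup_X\gamma_+$ and $2\sup_X\gamma_-$. In the block diagonal part the set $x=y$ contributes an operator of norm at most $\sup_X\gamma_0$. The rest of that part is supported in $0<|x-y|\le\eta$, and its Hilbert--Schmidt norm tends to $0$ with $\eta$. This proves \eqref{local}.

Assume (1) and (2). By Lemma \ref{L:weyl} and \eqref{local} the closed operator $(T-\la)^{-1}$ is defined on the dense set of compactly supported elements and is bounded there by $\Gamma_0+2\Gamma_++2\Gamma_-$. Hence $\la\in\varrho(T)$, and the upper bound holds.

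Conversely, let $\la\in\varrho(T)$. Theorem \ref{T:main} gives (1) and a Weyl matrix. For any Weyl matrix, $\gamma_0(t)=\|\chi_{\{t\}}R_\la\chi_{\{t\}}\|$ and $\gamma_+(t)=\|\chi_{(t,b)}R_\la\chi_{(a,t)}\|_1$. We saw that the last operator has rank at most $2n$. Its range consists of solutions of $L_\la u=0$ on $(t,b)$. A solution with compact support in $(t,b)$ extends by zero to $(a,b)$ and so has norm zero. In the symmetric case \eqref{hom} and Lemma \ref{L:count}, applied on $(t,b)$, therefore show that the rank is at most $n$. Thus $\gamma_+(t)\le\kappa\|R_\la\|$, and similarly for $\gamma_-$.
\end{proof}

\begin{cor}
Let $\la\in\varrho(T)$. Then $R_\la$ is compact if and only if $\gamma_0(t)$, $\gamma_+(t)$, and $\gamma_-(t)$ tend to $0$ as $t\to a$ and as $t\to b$.
\end{cor}
\begin{proof}
The projections $\chi_{[t,b)}$ tend strongly to $0$ as $t\to b$. If $R_\la$ is compact, its products with them on either side tend to $0$ in norm. The same holds at $a$, and the rank bound gives necessity.

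For sufficiency split $(a,b)$ into three intervals at two points which are not atoms. The middle diagonal block of $R_\la$ is Hilbert--Schmidt and the off-diagonal blocks have finite rank. By \eqref{local} the other two blocks have small norm when the points are close to $a$ and $b$.
\end{proof}

\section{Regular endpoints and maximal deficiency indices}\label{S:app}
Let $\rho_c$ be the non-atomic part of $\rho$, and write $|C|=(C^*C)^{1/2}$ for a matrix $C$. Once \eqref{G} is available, the regular case yields to approximation by step functions, a method familiar from the theory of Volterra operators, see Gohberg and Krein \cite{GK}.

\begin{thm}\label{T:weyl}
Suppose $a$ and $b$ are regular, and put
$$\omega=\int\tr\big|W^{1/2}J^{-1}W^{1/2}\big|\,\rho_c.$$
For every realization $T$ and $\la\in\varrho(T)$ the resolvent is compact, and its singular values satisfy $\lim_{k\to\infty}ks_k(R_\la)=\omega/\pi$. If the system is symmetric and $T$ is self-adjoint, then each of the intervals $(0,r)$ and $(-r,0)$ contains $\omega r/(2\pi)+o(r)$ eigenvalues, counted with multiplicity, as $r\to\infty$.
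\end{thm}
\begin{proof}
For matrices $\Phi,\Psi$ of equal size with entries in $L^2(\rho)$, let $S(\Phi,\Psi)$ be the Hilbert--Schmidt operator with kernel $\frac12\sgn(x-y)\Phi(x)\Psi(y)^*$. In the regular case the fundamental system is finite and its members are bounded. The last term of \eqref{G} gives a trace class operator, since the masses of $\rho$ are summable. So, modulo the trace class, $R_\la$ equals $S(\Phi,\Psi)$, where $\Phi$ and $\Psi$ have the columns $W^{1/2}u_\al$ and $W^{1/2}v_\al$. By \eqref{complete}, $\Phi\Psi^*=W^{1/2}J^{-1}W^{1/2}$ outside a countable set.

For compact $K$ let $\nu(r,K)$ count the singular values of $K$ above $1/r$, and let $\nu_\pm(r,K)$ count the eigenvalues of $\pm(K+K^*)/2$ above $1/r$. By the min-max principle each $\nu_\bullet$ among these three functions satisfies
\begin{equation}\label{fan}
\nu_\bullet(r,K_1+K_2)\le\nu_\bullet(r/(1-\theta),K_1)+\nu(r/\theta,K_2),\qquad0<\theta<1.
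\end{equation}
We claim that, for arbitrary $\Phi,\Psi$ and $S=S(\Phi,\Psi)$,
\begin{equation}\label{asy}
\frac{\nu(r,S)}r\to\frac1\pi\int\tr|\Phi\Psi^*|\,\rho_c,\qquad
\frac{\nu_\pm(r,S)}r\to\frac1{2\pi}\int\tr|\Im(\Phi\Psi^*)|\,\rho_c.
\end{equation}

For a positive measure $\sigma$ of finite mass $m$ let $S_\sigma$ be the operator in $L^2(\sigma)$ with kernel $\frac12\sgn(x-y)$. For Lebesgue measure on $(0,m)$ this is the inverse of $d/dx$ with antiperiodic boundary conditions. It is skew-adjoint, with the eigenvalues $m/(i\pi(2k+1))$, $k\in\bb Z$. Composition with the quantile function of $\sigma$ embeds $L^2(\sigma)$ isometrically in $L^2(0,m)$. It exhibits $S_\sigma$ as a compression of that operator, because $\sgn(x-y)$ has mean zero on the square belonging to an atom. If $\sigma$ has no atoms, the embedding is unitary.

Let $\phi,\psi$ be scalar functions of norm $1$ and $\sigma=(|\phi|^2+|\psi|^2)\rho$. Then $S(\phi,\psi)=M_\phi S_\sigma M_\psi^*$, where the multiplications $M_\phi,M_\psi:L^2(\sigma)\to L^2(\rho)$ are contractions. Summing over entries we get
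\begin{equation}\label{weak}
\nu(r,S(\Phi,\Psi))\le Cr\|\Phi\|_{L^2(\rho)}\|\Psi\|_{L^2(\rho)},
\end{equation}
where $C$ depends only on the size of the matrices.

Suppose now that $\Phi$ and $\Psi$ vanish at all but finitely many atoms and agree with step functions away from the atoms. Let $C_j$ be the value of $\Phi\Psi^*$ on the $j$-th step and $\sigma_j$ the restriction of $\rho_c$ to that step. Up to finite rank, $S=\bigoplus_jC_j\otimes S_{\sigma_j}$, and the Hermitian part of this sum is $\bigoplus_j\Im C_j\otimes iS_{\sigma_j}$. So \eqref{asy} follows from the eigenvalues listed above. Such functions are dense in $L^2(\rho)$, and the limits in \eqref{asy} are continuous in $\Phi$ and $\Psi$. Hence \eqref{fan} and \eqref{weak} prove \eqref{asy} in general, on letting first the approximation error and then $\theta$ tend to $0$.

Trace class operators have $\nu(r,K)=o(r)$. Therefore $\nu(r,R_\la)/r\to\omega/\pi$, which is the first assertion. In the self-adjoint case the spectrum is thus discrete, and we may take $\la$ real. Then $\nu_\pm(r,R_\la)$ counts the eigenvalues between $\la$ and $\la\pm r$. Since $J^{-1}$ is skew-Hermitian, \eqref{asy} gives the second assertion.
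\end{proof}

In the symmetric case the deficiency indices $n_\pm$ are the dimensions of the subspaces of $L^2(w)$ formed by the square integrable solutions of $L_{\pm i}u=0$. They are at most $n$, see \cite[Theorem 4.1]{RW}. When both equal $n$, the diagonal term of \eqref{G} determines the essential spectrum.

\begin{thm}\label{T:lc}
Suppose the system is symmetric, $n_+=n_-=n$, and $T$ is a self-adjoint realization. Then $z\in\bb C$ belongs to the essential spectrum of $T$ if and only if every neighborhood of $z$ meets $\Lambda_x$ for infinitely many $x$.
\end{thm}
\begin{proof}
Take $\la=i$. In \eqref{hom} the function $h$ has norm zero, and $p\le n$. Hence $p=n$, and the columns of $U$ are square integrable and linearly independent in $L^2(w)$. The same holds for $V$. Thus $D=\bb C^n$, and the fundamental system is finite by Lemma \ref{L:count}. For a Weyl matrix $M$ the columns of $Z+UM$, and hence those of $Z$, are in $\mc L^2(w)$. If $\beta\in\mc A^\dagger\setminus\mc A$, the corresponding column of $Z$ equals $\pm u_\beta$ near that endpoint of $(a,b)$ which $I_\beta$ reaches. So all $u_\al$ are in $\mc L^2(w)$. The adjoint system shows the same for the $v_\al$. Consequently, the first line of \eqref{G} defines a Hilbert--Schmidt operator.

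Disregard the finitely many endpoints of the $I_\al$. At any other $x$ we have $v_\al^{+*}J=v_\al^*B_+(x,\la)$ by the definition of $C_x^\dagger$. So \eqref{complete} shows that $B_+(x,\la)$ is invertible, with inverse $\sum u_\al^+v_\al^*$. Therefore
$$\frac14\sum_\al(u_\al^+-u_\al^-)v_\al^*=\frac12B_+(x,\la)^{-1}-\frac12\sum_\al u_\al v_\al^*.$$
The last sum again contributes a Hilbert--Schmidt operator. Modulo compact operators, $R_\la$ is thus the orthogonal sum, over the atoms of $\rho$, of the matrices
$$K_x=\tfrac12\Delta_w(x)^{1/2}B_+(x,\la)^{-1}\Delta_w(x)^{1/2}.$$
In particular, these matrices are uniformly bounded. For all $x$ under consideration, atoms or not,
\begin{equation}\label{det}
\det B_+(x,z)=\det B_+(x,\la)\det\big(\id-(z-\la)K_x\big).
\end{equation}

Now $z$ is in the essential spectrum if and only if $\id-(z-\la)R_\la$ is not a Fredholm operator. Since the $K_x$ are bounded and of fixed size, this means that $\det(\id-(z-\la)K_{x_k})\to0$ for some sequence of distinct points $x_k$. Equivalently, $z\ne\la$ and the $K_{x_k}$ have eigenvalues tending to $1/(z-\la)$. By \eqref{det} this says that the polynomials $\det B_+(x_k,\cdot)$ have zeros tending to $z$. All such limits are therefore real. Since $B_-(x,z)=-B_+(x,\overline z)^*$, the set $\Lambda_x$ consists of these zeros and their conjugates, and the theorem follows.
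\end{proof}

\section{Examples}\label{S:ex}
We first revisit the example in \cite[Section 7]{RW}. There $(a,b)=\bb R$,
$$J=\sm{0&-1\\1&0},\qquad q=\sm{0&2\\2&0}\sum_{k\in\bb Z}(\delta_{2k}-\delta_{2k+1}),\qquad w=\sm{2&0\\0&0}\sum_{k\in\bb Z}\delta_k,$$
and $\Xi_\la=\bb Z$ for all $\la$. For $\la\ne0$ the following functions, constant on their intervals, form a fundamental system.
$$\begin{array}{c|c|c|c|r}
I_\al&u_\al^\top&v_\al^*&\text{left, right end}&\eps_\al\\ \hline
(2k-1,2k)&(2,-\la)&(2,\la)/(4\la)&u,\ v&-1\\
(2k-1,2k)&(2,\la)&(-2,\la)/(4\la)&v,\ u&1\\
(2k,2k+1)&(0,1)&(-1,0)&u,\ u&0\\
(2k,2k+1)&(1,0)&(0,1)&v,\ v&0
\end{array}$$
Here $p=p^\dagger=0$, so no Weyl matrix has to be found. For $x,y\in(2k-1,2k)$ formula \eqref{G} gives
$$\sm{-1/\la&0\\0&\la/4}+\tfrac12\sgn(x-y)J^{-1}.$$
This is the kernel found in \cite{RW}, except for the entry $\la/4$, which $w$ annihilates.

Next we show that \eqref{bounds} is sharp for self-adjoint realizations of symmetric systems. Let $n=1$, $J=i$, and $q=0$. If $w$ is Lebesgue measure on $\bb R$ and $\la=i$, Green's function is $ie^{x-y}$ for $x<y$ and $0$ for $x>y$. Thus $\Gamma_0=\Gamma_+=0$ and $\|R_i\|=1=2\Gamma_-$. For $\la=-i$ the roles of $\Gamma_+$ and $\Gamma_-$ are exchanged. If $w=\delta_0$ on $(-1,1)$, with periodic boundary conditions, then $\Gamma_\pm=0$ and $\|R_i\|=1=\Gamma_0$. Adding components of weight zero gives these equalities for any $n$. If $w=\delta_0+\delta_1$ on $(-1,2)$, with antiperiodic boundary conditions, then $R_0=\frac1{2i}\sm{0&-1\\1&0}$. The direct sum of $n$ copies has $\Gamma_\pm=n\|R_0\|$.

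Finally, let $F$ be any closed subset of $\bb R$. Choose a sequence $z_k$ whose set of limit points in $\bb C$ is $F$, with $0<\Im z_k<1/2$ and $\sum\Im z_k<\infty$. On $(0,\infty)$ take
$$n=1,\qquad J=i,\qquad q=\sum_{k\ge1}\frac{2\operatorname{Re}z_k}{\Im z_k}\delta_k,\qquad w=\sum_{k\ge1}\frac2{\Im z_k}\delta_k.$$
Then $B_+(k,\la)=(z_k-\la)/\Im z_k$ and $B_-(k,\la)=(\la-\overline{z_k})/\Im z_k$, so $\Lambda_k=\{z_k,\overline{z_k}\}$. For $\la=\pm i$ a non-trivial solution satisfies $|u^+(k)/u^-(k)|=1+O(\Im z_k)$ and is therefore bounded. By \eqref{lag} its norm is finite, and the norm is positive since $u(1)\ne0$. Hence $n_+=n_-=1$. By Theorem \ref{T:lc} every self-adjoint realization has essential spectrum $F$.

\end{document}
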